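\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation and Setup}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

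\title[Injectivity for linear sections]{Injectivity of the moduli map for linear sections of a general hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

A hypersurface $X\subset\PP^r$ of degree $d$ carries a family of smaller hypersurfaces, its sections by $m$-planes. Throughout, $d\ge 3$ and $1\le m<r$. Let $\Hyp(d,m)$ be the moduli space of smooth degree $d$ hypersurfaces in $\PP^m$ up to projective equivalence. For smooth $X$, sending a plane $\Lambda$ to the class of $X\cap\Lambda$ defines the {\sl moduli map}
\[
\mu_m:\Gr(m,r)\dashrightarrow\Hyp(d,m).
\]
Its source has dimension $(m+1)(r-m)$, and its target has dimension $\binom{m+d}{d}-(m+1)^2$. Following Patel \cite{Pat}, one asks for the dimension of the image, for the degree when the two dimensions agree, and whether the map is injective.

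Much is known about the first two questions. Maximal variation of hyperplane sections was proved for general $X$ by van Opstall and Veliche \cite{vOV}. It holds for every smooth $X$ when $d\ge r+3$ by Patel, Riedl and Tseng \cite{PRT}, and when $r\ge3$ and $d\ge4$ by Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN}. For sections of higher codimension see \cite{HMP,Starr,PRT}. Faro and Gounelas \cite{FG} showed that $\mu_{r-1}$ is unramified at every smooth section when $X$ is general, $r\ge 3$ and $d\ge4$. Degrees have been computed for lines \cite{CL,Pat,LPST}, and for cubic threefolds \cite{DPT}, among other cases.

For injectivity, the best result we know is the main theorem of \cite{Pat}: if $X$ is general and $d>2r+1$, then every $\mu_m$ is generically injective. Its proof reduces to the case of lines, so the bound on $d$ does not improve as $m$ grows. We determine the exact range.

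\begin{theorem}\label{thm:generic}
Let $X\subset\PP^r$ be a general hypersurface of degree $d$. Then $\mu_m$ is generically injective if and only if $\dim\Gr(m,r)<\dim\Hyp(d,m)$, that is, if and only if
\begin{equation}\label{eq:range}
\binom{m+d}{d}>(m+1)(r+1).
\end{equation}
If the two sides of \eqref{eq:range} are equal, then $\mu_m$ is generically finite of degree at least $d^m(m+1)!$.
\end{theorem}

For $m=1$ the inequality \eqref{eq:range} is Patel's bound. For $m=2$ it reads $(d+1)(d+2)>6(r+1)$. For hyperplane sections it holds for all $d\ge3$ as soon as $r\ge5$.

We can also decide when the word ``generically'' may be dropped. Let
\[
D_X\subset\Gr(m,r)\times\Gr(m,r)
\]
be the constructible set of pairs of distinct planes $\Lambda,\Lambda'$ for which some linear isomorphism $\Lambda\to\Lambda'$ carries the scheme $X\cap\Lambda$ to $X\cap\Lambda'$. Singular sections are allowed. Let $D_X^{\sm}\subset D_X$ be the subset where the sections are smooth hypersurfaces. Two numbers govern these sets:
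\begin{align*}
e_0&=(m+1)(2r-m+1)-\binom{m+d}{d},\\
e_m&=(m+2)(r-m)+2m+1-\binom{m+d-1}{d-1}.
\end{align*}
The first is $2\dim\Gr(m,r)-\dim\Hyp(d,m)$, the expected dimension of a double point locus. The second is the expected dimension of the family of pairs that meet in an $(m-1)$-plane and are identified by an isomorphism fixing that plane pointwise.

\begin{theorem}\label{thm:global}
Let $X\subset\PP^r$ be a general hypersurface of degree $d$.
\begin{enumerate}
\item If $d\ge4$, then $D_X$ is empty if and only if $e_0<0$ and $e_m<0$.
\item If $d=3$, then $D_X$ is empty if and only if $2m\ge r+4$ and $\binom{2m-r+1}{2}>r$.
\item In all other cases $D_X^{\sm}$ is nonempty, and $\dim D_X^{\sm}=\dim D_X=\max(e_0,e_m)$.
\end{enumerate}
In particular, the conditions in {\rm(1)} and {\rm(2)} are necessary and sufficient for $\mu_m$ to be injective on the set of all planes with smooth section.
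\end{theorem}

Our method makes no reduction to lines. We write an equivalence of sections as an identity $F\circ A=F\circ B$, where $F$ is the equation of $X$ and $A,B$ are linear maps. This identity is linear in $F$. Its rank depends only on the largest subspace on which $A$ and $B$ have the same image, and on the automorphism they induce there (Lemma~\ref{lem:rank}). A bound on automorphisms that fix many forms (Proposition~\ref{prop:fixed}) then gives the upper bounds. For the lower bounds we deform explicit pairs.

Stratifying an incidence variety by the rank of such linear conditions is a standard device, and Faro and Gounelas \cite{FG} use it for the infinitesimal problem in the case of hyperplanes. Our two surjectivity statements, Lemma~\ref{lem:fermat} and the claim inside Proposition~\ref{prop:hyperplane}, are variants of the theorem of Hochster and Laksov \cite{HL} on general forms. We prove them by sorting linear functionals according to rank, an idea familiar from the study of Fano schemes by Debarre and Manivel \cite{DM}.

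\begin{remark}
By Theorem~\ref{thm:global}, the line sections of a general $X$ are pairwise inequivalent exactly when $d\ge4r$. The hyperplane sections are pairwise inequivalent exactly when $d\ge8$ for $r=2$, when $d\ge5$ for $r=3$, when $d\ge4$ for $r=4,5$, and for all $d\ge3$ if $r\ge6$.

The condition $e_0<0$ alone does not suffice. For $5$-plane sections of a quartic in $\PP^{12}$ we have $e_0=-6$, yet $D_X^{\sm}$ has dimension $e_m=4$.
\end{remark}

\begin{remark}
For a general plane sextic, $D_X^{\sm}$ has dimension one. So the double point locus of $\mu_1$ is one-dimensional, as Patel expected \cite[\S5]{Pat}. For a general quartic surface, $D_X^{\sm}$ is finite and nonempty. So its smooth plane sections do not inject into the moduli space of genus $3$ curves. Injectivity in this case is listed as open in \cite[\S2]{FG}.
\end{remark}

\begin{remark}\label{rem:fermat}
``General'' cannot be weakened to ``smooth,'' even if we allow for the symmetries of $X$. If $F$ is the Fermat form, then $F\circ A$ is a sum of $r+1$ powers of linear forms. By Chiantini, Ottaviani and Vannieuwenhoven \cite[Theorem 1.1]{COV}, a general such sum has exactly two decompositions when $(d,m,r)$ is $(6,2,8)$, $(4,3,7)$ or $(3,5,8)$. All three triples satisfy \eqref{eq:range}. In these cases $F\circ A$ does not determine $A$ up to the symmetries of $F$.
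\end{remark}

\subsection{Conventions}
The ground field $k$ is algebraically closed of characteristic zero. Sections~\ref{sec:fixed} and~\ref{sec:pairs} make no use of the characteristic. Thus \eqref{eq:range} implies generic injectivity on points, and the bound $\dim D_X\le\max(e_0,e_m)$ holds, over every algebraically closed field.

A form is {\sl smooth} if it defines a smooth hypersurface. We use two standard facts (see \cite{MM,Poonen}; the case $m=1$ is classical). A smooth form of degree $d\ge 3$ in $m+1$ variables has finite stabilizer in $\GL_{m+1}$. The stabilizer of a general form consists of the scalar $d$-th roots of unity, unless $(d,m)$ is $(3,1)$, $(4,1)$ or $(3,2)$.

For $j\ge0$ we write
\[
N_j=\binom{j+d-1}{d},\qquad M_j=\binom{j+d-2}{d-1}
\]
for the numbers of monomials of degree $d$ and $d-1$ in $j$ variables. Angle brackets denote linear span.

\section{Forms fixed by a substitution}\label{sec:fixed}

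Let $E$ be a vector space of dimension $j\ge1$. For $g\in\GL(E)$, let $\rho(g)$ be the rank of $g-1$ on $\Sym^dE$. This is the number of conditions for a form to be fixed by $g$.

\begin{proposition}\label{prop:fixed}
For each integer $\rho\ge0$, the set $\{g\in\GL(E):\rho(g)=\rho\}$ has dimension at most $\rho$. If $d=3$ and $j\ge3$, then after removing the scalar cube roots of unity it has dimension at most $\rho-\binom{j-3}{2}$.
\end{proposition}

\begin{notation}
In this section $g$ may have entries in any algebraically closed extension $K$ of $k$.
\begin{enumerate}
\item $\kappa(g)$ is the dimension of the conjugacy class of $g$.
\item $\tau(g)$ is the transcendence degree over $k$ of the field generated by the eigenvalues.
\item $\epsilon(g)=\rho(g)-\kappa(g)-\tau(g)$.
\item $s_q(g)$ is the least rank of $g-\theta$ on $\Sym^qE$ as $\theta$ ranges over $K$, and $s(g)=s_1(g)$.
\end{enumerate}
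\end{notation}

Each fiber of the characteristic polynomial is a finite union of conjugacy classes. So the dimension of a conjugation-invariant constructible subset of $\GL(E)$ is the maximum of $\kappa(g)+\tau(g)$ over its $K$-points, for all $K$. The first assertion of Proposition~\ref{prop:fixed} is therefore equivalent to the inequality $\epsilon(g)\ge0$ for all $g$. We prove this inequality by induction on $j$.

\subsection{The first cases}

\begin{lemma}\label{lem:base}
We have $\epsilon(g)\ge0$ if $j\le2$, or if $d=j=3$.
\end{lemma}

\begin{proof}
In these cases the forms with infinite stabilizer make up finitely many orbits. They lie among the zero form, the binary forms with at most two distinct roots, and the singular plane cubics. Each orbit contributes a set of dimension $j^2\le N_j$ to the variety $\{(g,f):gf=f\}$, so this variety has dimension at most $N_j$. Its fiber over $g$ has dimension $N_j-\rho(g)$. Hence $\{g:\rho(g)=\rho\}$ has dimension at most $\rho$.
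\end{proof}

\subsection{Removing an eigenvector}

\begin{lemma}\label{lem:quotient}
Suppose $g$ is not scalar. There is an eigenvector $x$ such that the induced automorphism $\bar g$ of $\bar E=E/\langle x\rangle$ satisfies
\[
\kappa(g)=\kappa(\bar g)+2s(g),\qquad s(\bar g)\ge s(g)-1,
\]
and such that $\bar g$ is not scalar if $j\ge3$.
\end{lemma}

\begin{proof}
To each eigenvalue attach the Young diagram whose rows are its Jordan blocks. The dimension of the centralizer is the sum of the squares of the heights of all columns, and the greatest height is $j-s$, where $s=s(g)$. Choose an eigenvalue with $j-s$ blocks, and let $x$ be the eigenvector in a shortest one of them. Passing to $\bar g$ removes one box from a column of height $j-s$. Therefore
\[
\kappa(g)-\kappa(\bar g)=(2j-1)-\bigl(2(j-s)-1\bigr)=2s.
\]
No column grows, so $s(\bar g)\ge s-1$. An automorphism is scalar exactly when there is only one column. If $g$ has several columns and $\bar g$ has one, then a tallest column had height one and there were two columns, so $j=2$.
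\end{proof}

Let $t$ be the eigenvalue of $x$. The exact sequence
\[
0\to x\cdot\Sym^{q-1}E\to\Sym^qE\to\Sym^q\bar E\to0
\]
gives, for $q\ge2$,
\begin{equation}\label{eq:ranks}
\rank(g-\theta\mid\Sym^qE)\ \ge\ \rank(g-\theta/t\mid\Sym^{q-1}E)+\rank(\bar g-\theta\mid\Sym^q\bar E).
\end{equation}
In particular $s_q(g)\ge s_{q-1}(g)+s_q(\bar g)$, and so $s_q(g)\ge s(g)\ge1$ for nonscalar $g$.

\begin{lemma}\label{lem:sq}
If $g$ is not scalar and $j\ge3$, then $s_2(g)\ge2s(g)+j-4$, and $s_q(g)\ge2s(g)+j-3$ for $q\ge3$.
\end{lemma}

\begin{proof}
By induction, the inequality $s_2(g)\ge s(g)+s_2(\bar g)$ shows that $s_2\ge i-1$ for every nonscalar automorphism in dimension $i\ge2$. Apply Lemma~\ref{lem:quotient} twice, and call the result $g'$. It acts in dimension $j-2$ and is nonscalar if $j\ge4$, so $s_2(g')\ge j-3$ in all cases. Then
\[
s_2(g)\ge s(g)+s(\bar g)+s_2(g')\ge 2s(g)-1+(j-3).
\]
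For $q\ge3$ we have $s_q(g)\ge s_3(g)\ge s_2(g)+s_3(\bar g)\ge s_2(g)+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
A scalar $g$ has $\rho(g)=0$ if it is a $d$-th root of unity, and $\rho(g)=N_j$ otherwise. Both assertions are clear for scalars.

Let $g$ be nonscalar, with $j\ge3$ if $d\ge4$ and $j\ge4$ if $d=3$. Let $R$ be the rank of $g-1/t$ on $\Sym^{d-1}E$. By \eqref{eq:ranks} and Lemma~\ref{lem:quotient},
\[
\epsilon(g)-\epsilon(\bar g)\ge R-2s(g)-\bigl(\tau(g)-\tau(\bar g)\bigr).
\]
If $\tau(g)=\tau(\bar g)$, then by Lemma~\ref{lem:sq} the right side is at least $j-4$ for $d=3$, and at least $j-3$ for $d\ge4$.

Otherwise $\tau(g)=\tau(\bar g)+1$, and $t$ is transcendental over the field generated by the eigenvalues of $\bar g$. Then $1/t$ is not a product of $d-1$ eigenvalues of $g$. Hence
\[
R=M_j\ge\binom{j+1}{2}\ge3j-4\ge2s(g)+j-2,
\]
and the right side is at least $j-3$.

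Induction from Lemma~\ref{lem:base} now gives $\epsilon(g)\ge0$. For $d=3$ and nonscalar $g$ it gives $\epsilon(g)\ge\sum_{i=4}^j(i-4)=\binom{j-3}{2}$.
\end{proof}

\section{Pairs of planes with equivalent sections}\label{sec:pairs}

\begin{notation}\label{not:main}
The following is in force for the rest of the paper.
\begin{enumerate}
\item $a=m+1$, $n=r+1$, and $c=r-m=n-a$. Thus $\dim\Gr(m,r)=ac$.
\item $U$ and $V$ are vector spaces of dimensions $a$ and $n$. We put $S_q=\Sym^qU^*$ and $\cS=\Sym^dV^*$. The equation of $X$ is $F\in\cS$.
\item $\cZ$ is the scheme of triples $(F,A,B)$ with $A,B:U\to V$ injective linear maps and $F\circ A=F\circ B$. Its fiber over $F$ is $\cZ_F$.
\item For $0\le j\le a$,
\[
\delta_j=N_j-j(j+c),\qquad \delta=\delta_a,\qquad e_j=ac-\delta+\delta_j.
\]
\end{enumerate}
\end{notation}

Condition \eqref{eq:range} says that $\delta>0$. The numbers
\begin{equation}\label{eq:e}
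e_0=a(a+2c)-N_a,\qquad e_m=(a+1)c+2a-1-M_a
\end{equation}
agree with those of the introduction. The sequences $\delta_j$ and $e_j$ are convex, because their second difference at $j\ge1$ is $\binom{j+d-2}{d-2}-2\ge0$.

Rescaling $B$ multiplies $F\circ B$ by an arbitrary nonzero constant. So $D_X$ is the image, under $(A,B)\mapsto(\PP A(U),\PP B(U))$, of the set of pairs in $\cZ_F$ with $A(U)\ne B(U)$. The group $\GL(U)$ acts freely on $\cZ_F$ by $(A,B)\mapsto(Ah,Bh)$, and it preserves the fibers of this map.

\subsection{Supports}

\begin{definition}\label{def:support}
Let $\lambda$ be a linear functional on $S_q$, with $q\ge1$. Its {\sl support} $\supp\lambda\subset U$ is the common kernel of the linear forms $\ell$ with $\lambda(\ell S_{q-1})=0$.
\end{definition}

The support is the smallest subspace $W$ such that $\lambda$ factors through the restriction $S_q\to\Sym^qW^*$. Its dimension $w$ is the rank of the pairing $(\ell,h)\mapsto\lambda(\ell h)$ on $S_1\times S_{q-1}$. Hence $\lambda(S_1h)=0$ imposes exactly $w$ independent linear conditions on $h\in S_{q-1}$.

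For injective $A:U\to V$, let $A_*\lambda$ be the functional $F\mapsto\lambda(F\circ A)$. Restriction along $A$ is surjective in every degree, so $\supp(A_*\lambda)=A(\supp\lambda)$.

\subsection{The rank of the identity $F\circ A=F\circ B$}

\begin{definition}
Let $A,B:U\to V$ be injective. The subspaces $W\subset U$ with $A(W)=B(W)$ are closed under sums, so there is a largest one, which we call the {\sl core} of the pair. The {\sl type} of the pair is the dimension of its core. Its {\sl twist} is the automorphism $g$ of the core $W$ defined by $B|_W=A\circ g$.
\end{definition}

A pair has type $a$ exactly when $A(U)=B(U)$. We write $\rho(g)$ for the rank of $g-1$ on $\Sym^dW^*$, with $\rho(g)=0$ if $W=0$.

\begin{lemma}\label{lem:rank}
If $(A,B)$ has type $j$ and twist $g$, then the linear map $\cS\to S_d$, $F\mapsto F\circ A-F\circ B$, has rank $N_a-N_j+\rho(g)$.
\end{lemma}

\begin{proof}
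A functional $\lambda$ on $S_d$ kills the image if and only if $A_*\lambda=B_*\lambda$. Taking supports, this forces $A(\supp\lambda)=B(\supp\lambda)$. So $\supp\lambda$ lies in the core $W$, and $\lambda$ is a functional on $\Sym^dW^*$. For such a functional, $A_*\lambda=B_*\lambda$ means that $\lambda(f)=\lambda(f\circ g)$ for all $f\in\Sym^dW^*$. The annihilator of the image therefore has dimension $N_j-\rho(g)$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $F$ be general. The pairs of type $j$ in $\cZ_F$ form a set of dimension at most $a^2+e_j$, which is empty if $e_j<0$.

If $d=3$, $j\ge3$ and $e_j<\binom{j-3}{2}$, then the twist of every pair of type $j$ in $\cZ_F$ is a scalar cube root of unity.
\end{proposition}

\begin{proof}
Fix $\rho$, and count the triples $(F,A,B)\in\cZ$ of type $j$ whose twist has $\rho(g)=\rho$. The map $A$ depends on $an$ parameters, and the core on $j(a-j)$. By Proposition~\ref{prop:fixed}, the twist depends on at most $\rho$. The extension of $B$ from the core to $U$ depends on $(a-j)n$. By Lemma~\ref{lem:rank}, $F$ then lies in a subspace of codimension $N_a-N_j+\rho$. The two occurrences of $\rho$ cancel, and the total is at most
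\[
\dim\cS+an+(a-j)(n+j)-N_a+N_j=\dim\cS+a^2+e_j.
\]
So the fiber over a general $F$ has dimension at most $a^2+e_j$. It is a union of free $\GL(U)$-orbits, each of dimension $a^2$, so it is empty if $e_j<0$.

For the second assertion, run the same count with the second bound of Proposition~\ref{prop:fixed}. This replaces $e_j$ by $e_j-\binom{j-3}{2}$.
\end{proof}

\begin{corollary}\label{cor:upper}
For general $X$ we have $\dim D_X\le\max(e_0,e_m)$, and $D_X$ is empty if this number is negative. If $\delta>0$, then $\mu_m$ is generically injective.
\end{corollary}

\begin{proof}
The set $D_X$ is the image of the pairs of types $0,\dots,m$, and the fibers have dimension at least $a^2$. By convexity, $e_j\le\max(e_0,e_m)$ for these types. This proves the first statement.

Suppose $\delta>0$. Since $\delta_0=0$, convexity gives $\delta_j\le\frac ja\delta<\delta$ for $j<a$. Thus $e_j<ac$, and $D_X$ does not dominate $\Gr(m,r)$. For a general plane, no other plane cuts out an equivalent section.
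\end{proof}

\section{Fermat sections and the proof of Theorem~\ref{thm:generic}}\label{sec:fermat}

\begin{notation}\label{not:fermat}
Let $x_1,\dots,x_a$ be coordinates on $U$. We put $f_0=x_1^d+\dots+x_a^d$. We let $J\subset S_d$ be the degree $d$ part of its Jacobian ideal $(x_1^{d-1},\dots,x_a^{d-1})$.
\end{notation}

The differential of the map $A\mapsto F\circ A$ sends $\dot A$ to $\sum_i\dot A_i\,(F_i\circ A)$, where the $F_i$ are the partial derivatives of $F$. Take coordinates $(x,y_1,\dots,y_c)$ on $V$, let $A(x)=(x,0)$, and suppose
\begin{equation}\label{eq:F0}
F\equiv f_0(x)+\sum_{l=1}^cy_lh_l(x)\pmod{(y_1,\dots,y_c)^2}.
\end{equation}
Then the image of the differential at $A$ is $J+S_1\langle h_1,\dots,h_c\rangle$.

\begin{lemma}\label{lem:fermat}
If $aq\ge N_a-a^2$, then $J+S_1\langle h_1,\dots,h_q\rangle=S_d$ for general $h_1,\dots,h_q\in S_{d-1}$.
\end{lemma}

\begin{proof}
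Let $\Gamma_w\subset\PP(S_d^*)$ be the set of functionals that kill $J$ and have support of dimension $w\ge1$. Such a functional imposes $wq$ conditions on $(h_1,\dots,h_q)$. So it suffices to show that $\dim\Gamma_w<wq$ whenever $\Gamma_w$ is nonempty.

Put $\nu_w=N_w/w-w$, so that the hypothesis reads $q\ge\nu_a$. On a subspace $W$ of dimension $w$, some $w$ of the $x_i$ form a coordinate system. The restriction of $J$ to $W$ contains the $w^2$ distinct monomials $x_i^{d-1}x_l$ in these coordinates. Hence $\Gamma_w$ is empty unless $N_w>w^2$. This forces $w\ge2$, and $w\ge3$ if $d=3$. Moreover
\begin{equation}\label{eq:Gamma}
\dim\Gamma_w\le w(a-w)+N_w-w^2-1=w(a-w+\nu_w)-1.
\end{equation}
We are therefore done whenever $\nu_a-\nu_w\ge a-w$.

For $d\ge4$ and $i\ge2$ we have
\[
\nu_{i+1}-\nu_i=\frac1d\binom{i+d-1}{d-2}-1\ge\frac{d^2-1}{6}-1>1,
\]
which suffices. For $d=3$ we have $\nu_a-\nu_w=(a-w)(a+w-3)/6$. This suffices unless $w=3$ and $a\in\{4,5\}$.

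In those two cases $\nu_a=a-3$, and \eqref{eq:Gamma} gives $\dim\Gamma_3\le3(a-3)\le 3q$. To gain one more, we check that a general $3$-dimensional $W$ supports no element of $\Gamma_3$. On such a $W$ we have coordinates $x_1,x_2,x_3$, and $x_4=\alpha_1x_1+\alpha_2x_2+\alpha_3x_3$ with all $\alpha_i\neq0$. The restriction of $J$ contains every cubic monomial other than $x_1x_2x_3$. It also contains $x_4^3$, in which $x_1x_2x_3$ has coefficient $6\alpha_1\alpha_2\alpha_3\neq0$. So it is all of $\Sym^3W^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The case $\delta>0$ is Corollary~\ref{cor:upper}. If $\delta<0$, the source of $\mu_m$ has larger dimension than the target, so $\mu_m$ is not generically injective.

Let $\delta=0$. The morphism
\[
\Phi:\cS\times\Hom(U,V)\to\cS\times S_d,\qquad(F,A)\mapsto(F,F\circ A),
\]
is then a map between affine spaces of the same dimension. Choose $F_0$ of the form \eqref{eq:F0} with general $h_l$. By Lemma~\ref{lem:fermat} with $q=c$, the map $\Phi$ is \'etale at $(F_0,A)$. By equivariance it is \'etale at $(F_0,A\sigma)$ for each of the $d^aa!$ monomial matrices $\sigma$ that fix $f_0$. These points all lie over $(F_0,f_0)$. Hence $\Phi$ is dominant, and its general fiber is finite with at least $d^aa!$ points.

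Take a general $(F,f)$ in the target. Since $f$ is smooth, every $A$ with $F\circ A=f$ is injective. Two such maps have the same image exactly when they differ by an element of the stabilizer of $f$. The inequality $N_a=an\ge a(a+1)$ excludes $(d,m)=(3,1),(4,1),(3,2)$, so this stabilizer has order $d$. Therefore $\mu_m$ is dominant of degree at least $d^{a-1}a!>1$.
\end{proof}

\section{Existence of equivalent sections and the proof of Theorem~\ref{thm:global}}\label{sec:exist}

\begin{notation}
In this section $X$ is general, and $b=\max(a-c,1)=\max(2m-r+1,1)$.
\end{notation}

\begin{lemma}\label{lem:lower}
If $D_X^{\sm}$ is nonempty, then $\dim D_X^{\sm}\ge e_0$.
\end{lemma}

\begin{proof}
The scheme $\cZ_F$ is cut out by $N_a$ equations in a variety of dimension $2an$. So each of its components has dimension at least $2an-N_a=a^2+e_0$. The preimage of $D_X^{\sm}$ is open in $\cZ_F$. Its fibers over $D_X^{\sm}$ have dimension $a^2$, because smooth forms have finite stabilizers.
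\end{proof}

We produce pairs by the following principle. Let $Y$ be a smooth variety, and let $\Psi:\cS\times Y\to T$ be a morphism to a vector space. Suppose that $\Psi(F_0,y_0)=0$ and that $\Psi(F_0,\cdot)$ has surjective differential at $y_0$. Then $\Psi^{-1}(0)\to\cS$ is smooth at $(F_0,y_0)$, of relative dimension $\dim Y-\dim T$. In particular, every neighborhood of this point in $\Psi^{-1}(0)$ dominates $\cS$.

\subsection{Planes meeting in codimension one}

\begin{proposition}\label{prop:hyperplane}
Suppose that $d\ge4$ and $e_m\ge0$, or that $d=3$ and $\binom b2\le r$. Then $D_X^{\sm}$ is nonempty and has dimension at least $e_m$.
\end{proposition}

\begin{proof}
Take coordinates $(x,z)$ on $U$, with $x\in k^{a-1}$. Let $Y$ be the variety of pairs of injective maps $(A,B)$ that have different images and agree on the hyperplane $z=0$. Writing $A=B+zu$ with $u\in V$, we see that $\dim Y=(a+1)n$. Define
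\[
\Psi(F,A,B)=(F\circ A-F\circ B)/z\in S_{d-1}.
\]
Its differential along $Y$ is
\[
(\dot B,\dot u)\mapsto\sum_i\dot B_i\,\frac{F_i\circ A-F_i\circ B}{z}+\sum_i\dot u_i\,(F_i\circ A).
\]

Take coordinates $(x,s,t,y_1,\dots,y_{c-1})$ on $V$, and put $A(x,z)=(x,z,0,0)$ and $B(x,z)=(x,0,z,0)$. Choose general forms
\[
f\in S_d,\qquad P_1,\dots,P_{c-1}\in S_{d-1},\qquad Q_0,\dots,Q_{c-1}\in S_{d-2},\qquad L\in S_{d-3},
\]
and set
\[
F_0=f(x,s+t)+st\bigl(Q_0(x,s+t)+sL(x,s)\bigr)+\sum_{l=1}^{c-1}y_l\bigl(P_l(x,s+t)-tQ_l(x,t)\bigr).
\]
Then $F_0\circ A=F_0\circ B=f$, which is smooth. For $F=F_0$, the partial derivatives in $s$, $t$ and $y_l$ give the quotients $(F_i\circ A-F_i\circ B)/z=-Q_0$, $Q_0+zL$ and $Q_l$. The forms $F_i\circ A$ include the $a$ partial derivatives $f_1,\dots,f_a$ of $f$, and the $P_l$. So the image of the differential contains
\[
I=\langle f_1,\dots,f_a,P_1,\dots,P_{c-1}\rangle+S_1\langle Q_0,\dots,Q_{c-1},zL\rangle.
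\]
We claim that $I=S_{d-1}$.

First let $d=3$. Then $L$ is a nonzero constant, and the linear forms $Q_0,\dots,Q_{c-1},z$ cut out a subspace $U'\subset U$ of dimension $b-1$. We need the restrictions of the $f_i$ and the $P_l$ to span the $\binom b2$-dimensional space of quadrics on $U'$. In a basis adapted to $U'$, these restrictions are the $b-1$ independent partial derivatives of the general cubic $f|_{U'}$, together with general quadrics. There are $a+c-1=r\ge\binom b2$ of them in all, so they span.

Now let $d\ge4$. Let $\lambda\neq0$ be a functional on $S_{d-1}$ with support $W$ of dimension $w$. Let $\lambda'$ be the functional $h\mapsto\lambda(zh)$ on $S_{d-2}$, and let $w'$ be the dimension of its support. The equation $\lambda(I)=0$ imposes $a$ conditions on $f$, because every nonzero directional derivative $S_d\to S_{d-1}$ is surjective. It imposes one condition on each $P_l$, $w$ conditions on each $Q_l$, and $w'$ conditions on $L$. The total is
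\begin{equation}\label{eq:conditions}
a+c-1+cw+w'.
\end{equation}
On the other hand, the functionals with given $(w,w')$ form a cone of dimension at most
\begin{equation}\label{eq:cone}
w(a-w)+M_w-(w-w').
\end{equation}
Indeed, if $z$ vanishes on $W$, then $w'=0$ and $W$ depends on only $w(a-1-w)$ parameters. If not, then for fixed $W$ the map $\lambda\mapsto\lambda'$ is a linear surjection $(\Sym^{d-1}W^*)^*\to(\Sym^{d-2}W^*)^*$. In the target, the functionals with $w'$-dimensional support have codimension at least
\[
\sum_{i=w'+1}^{w}\dim\Sym^{d-3}k^i-w'(w-w')\ \ge\ w-w',
\]
since each summand is at least $i\ge w'+1$.

The difference between \eqref{eq:cone} and \eqref{eq:conditions} is
\[
\psi(w)=M_w+w(a-w)-(c+1)w-(a+c-1).
\]
This sequence is convex, because $d-1\ge3$. We have $\psi(0)<0$ and $\psi(a)=-e_m\le0$, so $\psi(w)\le0$ for $1\le w\le a$. Passing from the cone to its projectivization lowers the dimension by one. So for a general choice of forms, no $\lambda\neq0$ kills $I$. This proves the claim.

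For general $F$ we thus obtain a family of dimension $(a+1)n-M_a$ of pairs in $Y$ with $F\circ A=F\circ B$ smooth. Given the two images, $A$ must map $\{z=0\}$ onto their intersection, which leaves $a^2-a+1$ parameters. There are then finitely many choices of $B$. Hence
\[
\dim D_X^{\sm}\ge(a+1)n-M_a-(a^2-a+1)=e_m.\qedhere
\]
\end{proof}

\subsection{Disjoint planes}

\begin{proposition}\label{prop:disjoint}
If $c\ge a$ and $e_0\ge0$, then $D_X^{\sm}$ is nonempty.
\end{proposition}

\begin{proof}
Take coordinates $(x,x',u)\in k^a\times k^a\times k^{c-a}$ on $V$. Let $A$ and $B$ be the inclusions of the first two factors. Write $(y_1,\dots,y_c)=(x',u)$ and $(y_1',\dots,y_c')=(x,u)$. For general $h_1,\dots,h_{2c}\in S_{d-1}$, put
\[
F_0=f_0(x)+f_0(x')+\sum_{l=1}^cy_lh_l(x)+\sum_{l=1}^cy'_lh_{c+l}(x').
\]
Since $d\ge3$, this has the form \eqref{eq:F0} along each of the two planes. The differential of $(A,B)\mapsto F_0\circ A-F_0\circ B$ therefore has image $J+S_1\langle h_1,\dots,h_{2c}\rangle$. The hypothesis $e_0\ge0$ says that $2ac\ge N_a-a^2$, so this image is $S_d$ by Lemma~\ref{lem:fermat}. The pair deforms to the general $F$.
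\end{proof}

\subsection{Four remaining cases}
In these cases we start from a single plane whose section has an automorphism, and show that it splits into two planes when $F$ is deformed.

\begin{proposition}\label{prop:sporadic}
The set $D_X^{\sm}$ is nonempty if $(d,m,r)$ is $(7,1,2)$, $(4,2,3)$, $(5,2,4)$ or $(3,4,5)$.
\end{proposition}

\begin{proof}
In each case we will give $h_1,\dots,h_c\in S_{d-1}$, and $\sigma\in\GL(U)$ fixing $f_0$, with two properties. Writing $T=J+S_1\langle h_1,\dots,h_c\rangle$, they are:
\begin{enumerate}
\item[(i)] $T+\sigma^*T=S_d$;
\item[(ii)] the rank of $1-\sigma^*$ on $S_d/J$ is greater than $ac$.
\end{enumerate}

Assume this. Take $F_0$ and $A$ as in \eqref{eq:F0}, and put $B=A\sigma$. By (i), $\cZ\to\cS$ is smooth at $(F_0,A,B)$. It suffices to show that $A(U)=B(U)$ does not hold identically on $\cZ$ near this point. If it did, every $\dot F\in\cS$ would lift to a tangent vector $(\dot F,\dot A,\dot B)$ of $\cZ$ with $\dot B=\dot A\sigma+B\xi$ for some $\xi\in\End(U)$. The direction $B\xi$ changes $F_0\circ B=f_0$ by an element of $J$. So the linearization of $F\circ A=F\circ B$ reads
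\[
(1-\sigma^*)(\dot F\circ A+\phi)\in J
\]
for some $\phi\in T$. Here $\dot F\circ A$ is an arbitrary element of $S_d$, while $\dim T/J\le ac$. This contradicts (ii).

It remains to give the data. The monomials with all exponents at most $d-2$ form a basis of $S_d/J$, and we compute modulo $J$.

\smallskip
{\sl Case $(7,1,2)$.} Use variables $x,y$. Let $\sigma$ multiply $x$ by a primitive seventh root of unity, and let $h_1=x^4y^2+x^2y^4$. Then $h_1$ and $\sigma^*h_1$ span $\langle x^4y^2,x^2y^4\rangle$. Multiplying by $x$ and $y$ gives the basis $x^5y^2,x^4y^3,x^3y^4,x^2y^5$. The rank in (ii) is $4>2$.

\smallskip
{\sl Case $(4,2,3)$.} Let $\sigma^*$ be the cycle $x\mapsto y\mapsto z\mapsto x$. Let $\omega$ be a primitive cube root of unity, and put
\[
v=x^2y+\omega y^2z+\omega^2z^2x,\qquad h_1=xyz+v.
\]
Since $\sigma^*v=\omega^2v$, the forms $h_1$ and $\sigma^*h_1$ span $\langle xyz,v\rangle$. The multiples of $xyz$ give $x^2yz,xy^2z,xyz^2$. Modulo these, $xv,yv,zv$ are nonzero multiples of $x^2z^2,x^2y^2,y^2z^2$. The basis consists of two free orbits of $\sigma^*$, so the rank in (ii) is $4>3$.

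\smallskip
{\sl Case $(5,2,4)$.} Keep the same $\sigma$, and put
\[
v=x^3y+y^3z+z^3x,\qquad h_1=x^2y^2,\qquad h_2=z^2x^2+v.
\]
The forms $h_1,h_2,\sigma^*h_1,\sigma^*h_2$ span $\langle x^2y^2,y^2z^2,z^2x^2,v\rangle$. The multiples of the three monomials give nine of the twelve basis elements. Modulo these, $zv,xv,yv$ are the remaining three, namely $x^3yz,xy^3z,xyz^3$. There are four free orbits, so the rank in (ii) is $8>6$.

\smallskip
{\sl Case $(3,4,5)$.} Index the variables by $\mathbf Z/5$, and let $\sigma^*x_i=x_{i+1}$. Let $\zeta$ be a primitive fifth root of unity, and put
\[
u=\sum_ix_ix_{i+1},\qquad v=\sum_i\zeta^ix_{i-1}x_{i+1},\qquad h_1=u+v.
\]
Then $h_1$ and $\sigma^*h_1$ span $\langle u,v\rangle$. The basis of $S_3/J$ consists of the two free orbits $C_i=x_{i-1}x_ix_{i+1}$ and $C'_i=x_ix_{i+2}x_{i+3}$. So the rank in (ii) is $8>5$. We have
\[
x_iu=C_{i-1}+C_{i+1}+C'_i,\qquad \zeta^{-i}x_iv=C_i+\zeta^2C'_{i+3}+\zeta^3C'_{i+2}.
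\]
The span of these ten elements is $\sigma^*$-invariant. If it were a proper subspace, it would be killed by a nonzero eigenfunctional $C_i\mapsto p\eta^i$, $C'_i\mapsto p'\eta^i$, where $\eta^5=1$. With $\theta=\zeta^2\eta^3$, this gives
\[
(\eta+\eta^{-1})p+p'=0,\qquad p+(\theta+\theta^{-1})p'=0.
\]
Hence $(\eta+\eta^{-1})(\theta+\theta^{-1})=1$. Reducing modulo the prime $1-\zeta$ of $\mathbf Z[\zeta]$ gives $4\equiv1\pmod5$, which is false.
\end{proof}

\subsection{Cubics}
For cubics, $D_X$ can be empty although $e_m\ge0$. The reason is that a pair as in Proposition~\ref{prop:hyperplane} forces a polar quadric of $X$ to have low rank.

\begin{proposition}\label{prop:cubic}
If $d=3$, $b\ge5$ and $\binom b2>r$, then $D_X$ is empty.
\end{proposition}

\begin{proof}
Here $c=a-b$ and $r=2a-b-1$. Direct substitution gives
\begin{align*}
e_0&=\tfrac a6\,(-a^2+15a-2-12b),\\
e_{m-1}&=(6-b)a-2b-4,\\
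e_m&=\tbinom{c+1}{2}+r-\tbinom b2.
\end{align*}
Since $-a^2+15a-2\le54$ for every integer $a$, we have $e_0<0$. Clearly $e_{m-1}<0$ if $b\ge6$. If $b=5$, the hypothesis $\binom b2>r$ gives $a\le7$, and again $e_{m-1}<0$. By convexity and Proposition~\ref{prop:upper}, $\cZ_F$ contains no pair of type less than $m$.

Suppose $(A,B)\in\cZ_F$ has type $m$, with core $W$. As $c+1\le m-3$, we have
\[
e_m<\binom{c+1}{2}\le\binom{m-3}{2}.
\]
By Proposition~\ref{prop:upper}, the twist is a scalar cube root of unity. After rescaling $B$ we may assume that $A=B$ on $W$.

Choose $v\in U\setminus W$, and put $u=Av-Bv$ and $p_0=(Av+Bv)/2$. The vectors $Av$ and $Bv$ are independent modulo $A(W)$, so $u\neq0$ and $p_0\notin A(W)$. For every $p\in p_0+A(W)$,
\[
0=F(p+u/2)-F(p-u/2)=\partial_uF(p)+\tfrac14F(u).
\]
So the quadratic form $\partial_uF$ is constant on $p_0+A(W)$. It therefore has rank at most one on $\langle p_0\rangle+A(W)$, which has codimension $c$ in $V$. Its rank on $V$ is then at most $2c+1$, and its corank is at least $b-1$.

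Quadratic forms of corank at least $b-1$ have codimension $\binom b2$, and for each $u\neq0$ the map $F\mapsto\partial_uF$ is surjective. The point $[u]$ depends on only $r<\binom b2$ parameters. So a general $F$ admits no such $u$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Corollary~\ref{cor:upper} gives $\dim D_X\le\max(e_0,e_m)$. By Lemma~\ref{lem:lower}, statement (3) holds in any case where $D_X^{\sm}$ is nonempty and has dimension at least $e_m$.

Let $d\ge4$. If $e_0$ and $e_m$ are both negative, then $D_X$ is empty. If $e_m\ge0$, apply Proposition~\ref{prop:hyperplane}. Suppose then that $e_m<0\le e_0$. If $c\ge a$, apply Proposition~\ref{prop:disjoint}. If $c<a$, then \eqref{eq:e} gives $N_a\le a(a+2c)\le a(3a-2)$, which forces $a\le4$. The triples with $c<a$ and $e_0\ge0$ are as follows.
\[
\begin{array}{c|ccccc}
(d,a,c)&(d,2,1),\ 4\le d\le7&(4,3,1)&(4,3,2)&(5,3,2)&(4,4,3)\\ \hline
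e_m&6-d&-1&3&-2&2
\end{array}
\]
Those with $e_m<0$ are the first three cases of Proposition~\ref{prop:sporadic}. This proves (1), and (3) for $d\ge4$.

Let $d=3$. If $\binom b2\le r$, apply Proposition~\ref{prop:hyperplane}. Otherwise $\binom b2>r=2a-b-1\ge b+1$, so $b\ge4$. If $b=4$, then $a=5$ and $(m,r)=(4,5)$. Here $e_0=e_m=0$, and the last case of Proposition~\ref{prop:sporadic} applies. If $b\ge5$, that is, if $2m\ge r+4$, then $D_X$ is empty by Proposition~\ref{prop:cubic}. This proves (2), and (3) for $d=3$.
\end{proof}

\section{Further questions}

Our arguments do not describe the open set of hypersurfaces for which the theorems hold, and by Remark~\ref{rem:fermat} smoothness is not enough. It would be interesting to know whether \eqref{eq:range} implies generic injectivity for every smooth $X$ with no nontrivial projective automorphism.

Whenever $D_X$ is finite and nonempty, Theorem~\ref{thm:global} poses an enumerative problem.

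\begin{example}
How many pairs of isomorphic smooth plane sections does a general quartic surface have? How many pairs of isomorphic smooth hyperplane sections does a general cubic fourfold have? Both numbers are finite and positive.
\end{example}

Finally, our proof that $\mu_m$ is not generically injective when $\dim\Gr(m,r)=\dim\Hyp(d,m)$ uses characteristic zero. We do not know whether $\mu_m$ can be purely inseparable or birational in this case in small positive characteristic.

\begin{thebibliography}{BMMN26}

\bibitem[BMMN26]{BMMN}
M.~Boij, J.~C. Migliore, R.~M. Mir\'o-Roig and U.~Nagel, \emph{Lefschetz properties of complete intersections and maximal variation of hyperplane sections}, arXiv:2610.25521.

\bibitem[CL08]{CL}
C.~Cadman and R.~Laza, \emph{Counting the hyperplane sections with fixed invariants of a plane quintic: three approaches to a classical enumerative problem}, Adv. Geom. \textbf{8} (2008).

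\bibitem[COV17]{COV}
L.~Chiantini, G.~Ottaviani and N.~Vannieuwenhoven, \emph{On generic identifiability of symmetric tensors of subgeneric rank}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1504.00547.

\bibitem[DM98]{DM}
O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998).

\bibitem[DPT21]{DPT}
A.~Deopurkar, A.~Patel and D.~Tseng, \emph{A universal formula for counting cubic surfaces}, arXiv:2109.12672.

\bibitem[FG26]{FG}
D.~Faro and F.~Gounelas, \emph{Ramification of the moduli map for hyperplane sections of K3s and hypersurfaces}, arXiv:2609.29501.

\bibitem[HMP98]{HMP}
J.~Harris, B.~Mazur and R.~Pandharipande, \emph{Hypersurfaces of low degree}, Duke Math. J. \textbf{95} (1998).

\bibitem[HL87]{HL}
M.~Hochster and D.~Laksov, \emph{The linear syzygies of generic forms}, Comm. Algebra \textbf{15} (1987).

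\bibitem[LPST20]{LPST}
M.~Lee, A.~Patel, H.~Spink and D.~Tseng, \emph{Orbits in $(\mathbb P^r)^n$ and equivariant quantum cohomology}, Adv. Math. \textbf{362} (2020); arXiv:1805.08181.

\bibitem[MM64]{MM}
H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963/64).

\bibitem[Pat16]{Pat}
A.~Patel, \emph{Moduli of linear sections of a general hypersurface}, arXiv:1605.01788.

\bibitem[PRT24]{PRT}
A.~Patel, E.~Riedl and D.~Tseng, \emph{Moduli of linear slices of high degree smooth hypersurfaces}, Algebra Number Theory \textbf{18} (2024), no.~12.

\bibitem[Poo05]{Poonen}
B.~Poonen, \emph{Varieties without extra automorphisms III: hypersurfaces}, Finite Fields Appl. \textbf{11} (2005).

\bibitem[Sta06]{Starr}
J.~Starr, \emph{Fano varieties and linear sections of hypersurfaces}, arXiv:math/0607133.

\bibitem[vOV07]{vOV}
M.~van Opstall and R.~Veliche, \emph{Variation of hyperplane sections}, in Algebra, geometry and their interactions, Contemp. Math. \textbf{448}, Amer. Math. Soc., 2007.

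\end{thebibliography}

\end{document}
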